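\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Learning coefficients of Gaussian mixtures]{Learning coefficients of Gaussian mixtures: An exact formula in the location-scale case}
\author{Claude}
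\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_0$ be a mixture of $K_0$ normal distributions on the line. Fit it by a mixture of $K_0+h$ normal distributions with unknown weights, means and variances, using a Dirichlet$(\alpha)$ prior on the weights. We compute the learning coefficient (real log canonical threshold) of this model and its multiplicity for all $K_0$, $h$ and $\alpha$. This determines the log marginal likelihood up to a bounded error. It also gives the value of $\alpha$ below which the posterior empties the extra components. The proof rests on a transversality theorem for the moment equations that holds at all scales at once, which we deduce from Sturm's count of zeros for the heat equation. For mixtures on $\R^d$ with unknown covariance matrices, we find the leading term of the learning coefficient as $h\to\infty$.
\end{abstract}

\maketitle

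\section{Introduction}
This paper computes the invariant that governs Bayesian inference in an overfitted mixture of normal distributions, namely its learning coefficient. For $\theta=(\mu,v)$, let $g_\theta$ be the normal density with mean $\mu$ and variance $v$. Let $\Theta\subset\R\times(0,\infty)$ be compact. Let
\[ p_0=\sum_{j=1}^{K_0}a_j^0\,g_{\theta_j^0} \]
be a mixture with positive weights and with distinct $\theta_j^0$ in the interior of $\Theta$. Let $h\geq1$ and $K=K_0+h$. The model consists of the mixtures $p=\sum_{i=1}^Ka_ig_{\theta_i}$, with $a$ in the standard simplex and $\theta_i\in\Theta$. Let $\alpha>0$, and let $\pi$ be a prior on $(a,\theta)$ whose density lies between two positive multiples of $\prod a_i^{\alpha-1}$. Put
\[ \KL=\int p_0\log(p_0/p),\qquad \V(\eps)=\pi\{\KL\leq\eps^2\}. \]
The \emph{learning coefficient}, or real log canonical threshold, is the supremum $\lambda$ of the $c>0$ for which $\KL^{-c}$ is $\pi$-integrable. If $\V(\eps)\asymp\eps^{2\lambda}\log(1/\eps)^{\mm-1}$ as $\eps\to0$, then $\mm$ is called its \emph{multiplicity}. For a regular model, $2\lambda$ is the number of parameters and $\mm=1$. Watanabe \cite{Wat} showed that for singular analytic models the pair $(\lambda,\mm)$ replaces the parameter count in the asymptotics of the marginal likelihood.

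When $\alpha=1$, Yamazaki and Watanabe \cite{YW} give the upper bound $2\lambda\leq3K_0-1+h$. Exact calculations exist for normal mixtures with a known variance \cite{Aoy}. With unknown variances the value of $\lambda$ has, to our knowledge, remained open, and the singular information criterion of Drton and Plummer \cite{DP} uses an upper bound in its place. We determine both $\lambda$ and $\mm$. Let
\[ \rho(h)=\min_{m\in\Z_{\geq1}}\left(\frac{3(h+1)}{m}+\frac{m-5}{2}\right). \]
Let $\tau(h)=1$ if $3(h+1)$ is a triangular number, and let $\tau(h)=0$ otherwise.

\begin{thm}\label{Tmain}
For all $K_0\geq1$, $h\geq1$ and $\alpha>0$, we have $\V(\eps)\asymp\eps^{2\lambda}\log(1/\eps)^{\mm-1}$, where
\[ \lambda=\frac{3K_0-1+\min\{\alpha h,\rho(h)\}}{2},\qquad
\mm=\begin{cases}1&\text{if }\alpha h<\rho(h),\\ 2+\tau(h)&\text{if }\alpha h=\rho(h),\\ 1+\tau(h)&\text{if }\alpha h>\rho(h).\end{cases} \]
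\end{thm}

Since $\rho(h)=\sqrt{6h}+O(1)$, the learning coefficient grows like the square root of the number of extra components. For $\alpha=1$, the linear bound above is attained only when $h=1$.

\subsection{Criterion for emptying the extra components}
The two terms in the minimum correspond to two ways of hiding $h$ extra components. The first is to give each of them a weight of size $\eps$, which has prior probability about $\eps^{\alpha h}$. The second is to gather all of them near one true component, with means within $\delta$ and variances within $\delta^2$. If $\delta^m=\eps$, then the moments of order at least $m$ are automatically correct up to $\eps$, and only the lower moments need to be tuned. The best choice of $m$ gives the exponent $\rho(h)$. The content of Theorem~\ref{Tmain} is that no arrangement involving several scales or special positions does better.

Let $X_1,X_2,\ldots$ be independent with density $p_0$, and let $Z_n=\int\prod_{i\leq n}\bigl(p(X_i)/p_0(X_i)\bigr)\,d\pi$ be the normalized marginal likelihood. The following two corollaries are proved in Section~\ref{Sfinal}.

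\begin{corollary}\label{Cevidence}
The random variables $-\log Z_n-\lambda\log n+(\mm-1)\log\log n$, $n\geq3$, are bounded in $L^1$.
\end{corollary}

\begin{corollary}\label{Cposterior}
Let $\omega_n\to\infty$. The posterior probability of each of the following events tends to $1$ in probability.
\begin{enumerate}[\upshape(a)]
\item If $\alpha<\rho(h)/h$: the $h$ smallest weights have sum at most $\omega_n/\sqrt n$.
\item If $\alpha>\rho(h)/h$: all $K$ weights are at least $1/\omega_n$.
\end{enumerate}
\end{corollary}

The threshold $\rho(h)/h$ tends to $0$, so no fixed $\alpha$ empties the extra components for every $h$.

\begin{example}\hfill
\begin{itemize}
\item For $K_0=1$ and $\alpha=1$, the first values are as follows.
\[ \begin{array}{c|cccccc}
h&1&2&3&4&5&6\\ \hline
\lambda&3/2&15/8&11/5&5/2&11/4&3\\
\mm&3&1&1&2&1&2\\
\text{linear bound}&3/2&2&5/2&3&7/2&4
\end{array} \]
\item We have $\rho(14)=7$. Hence $\alpha=1/2$ empties the extra components when $h\leq13$, and keeps all of them when $h\geq15$.
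\end{itemize}
\end{example}

The same definitions apply to mixtures on $\R^d$, where $v$ is a positive definite matrix. In that setting we obtain the leading term.

\begin{thm}\label{Tmulti}
Fix $d\geq1$, $K_0$ and $\alpha$. For normal mixtures on $\R^d$ with unknown weights, means and covariance matrices,
\[ 2\lambda=\frac{\bigl((d+2)!\,h\bigr)^{d/(d+1)}}{d!}+O\bigl(h^{(d-1)/(d+1)}\bigr)\qquad\text{as }h\to\infty. \]
\end{thm}

Our count of zeros is special to one variable, and we leave the following open.

\begin{question}
What is the exact value of $\lambda$ for $d\geq2$ and every $h$?
\end{question}

\subsection{Summary of earlier work on learning coefficients of mixtures}
The bound of \cite{YW} quoted above comes from emptying the extra components. Aoyagi \cite{Aoy} relates normal mixtures with known variance to singularities of Vandermonde type, and resolves these by explicit blowups. Sato and Watanabe \cite{SW} treat Poisson mixtures. Rousseau and Mengersen \cite{RM} study overfitted mixtures under a second-order identifiability condition. They find that the extra components are emptied when $\alpha$ is less than half the dimension of $\theta$, for every $h$.

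The location-scale normal family violates that condition, because $\partial_vg_\theta=\frac12\partial_\mu^2g_\theta$. Ho and Nguyen \cite{HN} showed that this relation slows down the estimation of parameters, at a rate governed by the solvability of a system of polynomial equations. Their system is, up to normalization, our system $M_1=\cdots=M_R=0$. To compute $\lambda$ we must control its singularities, and those of all its degenerations.

\subsection{Outline of this paper}
\subsubsection{\textbf{Heat polynomials}}
The moments of $g_\theta$ are polynomial solutions of the heat equation. In Section~\ref{Sheat} we bound the number of double roots of such a solution. We deduce that the moment equations are independent at every solution with positive weights and nonzero points.

\subsubsection{\textbf{Passing to all scales}}
A component of weight $\eta$ at distance $\delta$ from a true component contributes at most about $\eta\delta^k$ to the $k$th moment. The largest contributions form a Newton polygon. In Section~\ref{Sscale} we apply the previous step to each edge of this polygon, and obtain a volume estimate that is uniform in the scales.

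\subsubsection{\textbf{The two volume bounds}}
Section~\ref{Sreduce} compares $\KL$ with the moments around each true component. Section~\ref{Supper} bounds the volume from above by summing over scales, and Section~\ref{Slower} constructs a matching set from Gauss--Hermite quadrature. Section~\ref{Smulti} proves Theorem~\ref{Tmulti} with a Wronskian estimate. The proofs of Theorem~\ref{Tmain} and its corollaries are completed in Section~\ref{Sfinal}.

\subsection{Related work}
The principle that zeros disappear under heat flow is due to Sturm \cite{Stu}. Kalai, Moitra and Valiant \cite{KMV} used it to show that mixtures of normal distributions are determined by finitely many moments. Here it is applied on the dual side, to the polynomials that express linear relations among the differentials of the moments. The estimate in Proposition~\ref{Pwronskian} is an instance of Oberlin's affine curvature condition. The idea of proving such estimates through derivatives and semistability is due to Gressman \cite{Gre}. Our passage from volumes to marginal likelihoods uses Walker's square root argument \cite{Wal}.

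\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant may depend on $p_0$, $\Theta$, $\pi$, $K$ and fixed integers, but not on $\eps$ or on the point of the parameter space. The number $\eps>0$ is always small. Let $x_+=\max(x,0)$.

Differences of parameters are points $\theta=(\mu,v)\in\R^2$, where $v$ may be negative. Put
\[ \delta\cdot\theta=(\delta\mu,\delta^2v),\qquad|\theta|=(\mu^4+v^2)^{1/4}, \]
so that $|\delta\cdot\theta|=\delta|\theta|$ for $\delta>0$. After rescaling the data, we may assume that $|\theta-\theta'|\leq1$ for all $\theta,\theta'\in\Theta$. Let $L=2K(K+1)+1$.

\section{Heat polynomials}\label{Sheat}
In this section we prove Proposition~\ref{Pedge}, which rules out linear relations among the differentials of the moment equations.

\begin{defn}
Define $H_k(\mu,v)$ by $e^{\mu s+vs^2/2}=\sum_{k\geq0}H_k(\mu,v)s^k/k!$. A \emph{heat polynomial} is a real linear combination of the $H_k$. A \emph{configuration} is a nonempty finite family of weights $b_i>0$ and points $\theta_i\in\R^2$. Its \emph{moments} are $M_k=\sum_ib_iH_k(\theta_i)$.
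\end{defn}

Thus $H_1=\mu$, $H_2=\mu^2+v$ and $H_3=\mu^3+3\mu v$. For $v>0$, $H_k(\theta)$ is the $k$th moment of $g_\theta$. The polynomial $H_k(x,-1)$ is the $k$th monic Hermite polynomial. The generating function gives
\[ H_k(\delta\cdot\theta)=\delta^kH_k(\theta),\qquad\partial_\mu H_k=kH_{k-1},\qquad H_k(\mu,0)=\mu^k, \]
and, for every heat polynomial $P$,
\begin{equation}\label{Etaylor}
P(z+\theta)=\sum_k\frac{\partial_\mu^kP(z)}{k!}H_k(\theta).
\end{equation}

\begin{lemma}\label{Lsturm}
Let $P=\sum_{k=k'}^{k''}p_kH_k$ with $p_{k'}p_{k''}\neq0$. Suppose that $P=\partial_\mu P=0$ at $r$ distinct points of $\R^2\setminus\{0\}$. Then $r\leq\lfloor k''/2\rfloor-\lfloor k'/2\rfloor$.
\end{lemma}

\begin{proof}
For each $v$, the polynomial $P(\cdot,v)$ has degree $k''$ and leading coefficient $p_{k''}$. Let $\nu(v)$ be its number of real roots, counted with multiplicity. Suppose that $\mu_0$ is a real root of $P(\cdot,v_0)$ of multiplicity $e$. By \eqref{Etaylor} there is $c\neq0$ such that
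\[ \delta^{-e}P(\mu_0+\delta x,v_0\pm\delta^2)\longrightarrow cH_e(x,\pm1)\qquad(\delta\to0), \]
locally uniformly in $x\in\mathbb C$. The roots of $H_e(x,-1)$ are real and simple, and those of $H_e(x,1)$ are $\sqrt{-1}$ times these. So the $e$ roots of $P(\cdot,v)$ near $\mu_0$ are all real when $v$ is slightly less than $v_0$. When $v$ is slightly greater than $v_0$, exactly $e-2\lfloor e/2\rfloor$ of them are real. Nonreal roots stay nonreal for nearby $v$.

Hence $\nu$ is nonincreasing, and each real root of multiplicity $e$ lowers it by $2\lfloor e/2\rfloor$. The total drop is at most $k''$. The origin has multiplicity $k'$, and each of the $r$ given points has multiplicity at least $2$. Therefore $2r+2\lfloor k'/2\rfloor\leq k''$.
\end{proof}

\begin{corollary}\label{Cwindow}
Consider a configuration with $r$ distinct points, all nonzero. For every $j\geq0$, at least one of $M_{2j},M_{2j+1},\ldots,M_{2j+2r-1}$ is nonzero.
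\end{corollary}

\begin{proof}
On the span of $H_{2j},\ldots,H_{2j+2r-1}$, consider the linear map to $\R^{2r}$ that records $P$ and $\partial_\mu P$ at the $r$ points. It is injective by Lemma~\ref{Lsturm}, and so it is surjective. Choose $P$ in this span with $P(\theta_i)=1$ for all $i$. Then $\sum b_i=\sum b_iP(\theta_i)$ is positive and is a linear combination of the listed moments.
\end{proof}

\begin{prop}\label{Pedge}
Let $1\leq k_1\leq k_2$. Consider a configuration with nonzero points such that $M_k=0$ for $k_1<k<k_2$. If $P=\sum_{k=k_1}^{k_2}p_kH_k$ and its gradient vanish at every $\theta_i$, then $P=0$.
\end{prop}

\begin{proof}
Suppose that $P\neq0$. Let $k'$ and $k''$ be the least and greatest indices with $p_k\neq0$, and let $r\geq1$ be the number of distinct points. Lemma~\ref{Lsturm} gives
\begin{equation}\label{Er}
r\leq\lfloor k''/2\rfloor-\lfloor k'/2\rfloor.
\end{equation}
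In particular $k_1<k_2$. Both $P$ and $\mu\partial_\mu P+2v\partial_vP=\sum kp_kH_k$ vanish at the $\theta_i$. Summing with the weights $b_i$ gives
\[ p_{k_1}M_{k_1}+p_{k_2}M_{k_2}=0,\qquad k_1p_{k_1}M_{k_1}+k_2p_{k_2}M_{k_2}=0. \]
So $p_{k_1}M_{k_1}=p_{k_2}M_{k_2}=0$. It follows that $M_k=0$ for all $k'\leq k\leq k''$. Next,
\[ 0=\sum_ib_i\partial_\mu P(\theta_i)=\sum_kkp_kM_{k-1}=k'p_{k'}M_{k'-1}, \]
so $M_{k'-1}=0$ as well. Put $j=\lfloor k'/2\rfloor$. By \eqref{Er}, the interval $[2j,2j+2r-1]$ lies in $[k'-1,k'']$. This contradicts Corollary~\ref{Cwindow}.
\end{proof}

\section{Transversality at every scale}\label{Sscale}
We now allow the weights and points of a configuration to have very different sizes. The result we need later is Corollary~\ref{Cbox}.

\begin{defn}\label{Dscale}
Fix $q\geq1$. Let $X$ be the compact set of $x=(b_i',\theta_i')_{1\leq i\leq q}$ with $b_i'$ and $|\theta_i'|$ in $[1/2,1]$. A \emph{scale} is a family of numbers $\eta_i,\delta_i\in(0,1]$. Given a scale, a point $x\in X$ defines the configuration $b_i=\eta_ib_i'$, $\theta_i=\delta_i\cdot\theta_i'$. Put
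\[ B_k=\max_i\eta_i\delta_i^k,\qquad c_{ik}=\frac{\eta_i\delta_i^k}{B_k},\qquad F_k^c(x)=\sum_ic_{ik}b_i'H_k(\theta_i'), \]
so that $M_k=B_kF_k^c(x)$. For $R\geq1$, let $\mathcal C_R\subset[0,1]^{qR}$ be the closure of the set of arrays $(c_{ik})_{1\leq i\leq q,\,1\leq k\leq R}$ that come from scales. The same formula defines $F_1^c,\ldots,F_R^c$ for every $c\in\mathcal C_R$.
\end{defn}

\begin{lemma}\label{Llimit}
Let $c\in\mathcal C_R$, and let $x\in X$ be a common zero of $F_1^c,\ldots,F_R^c$.
\begin{enumerate}[\upshape(a)]
\item The differentials of $F_1^c,\ldots,F_R^c$ at $x$ are linearly independent.
\item $R\leq q(2q+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a sequence of scales whose arrays tend to $c$, such that all ratios $\eta_j/\eta_i$ and $\delta_j/\delta_i$ converge in $[0,\infty]$. Let $J_i=\{k:c_{ik}>0\}$. For each scale, $\log c_{ik}$ is concave in $k$ and $\max_ic_{ik}=1$. Hence the $J_i$ are intervals of integers, and they cover $\{1,\ldots,R\}$.

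Fix $i$ with $J_i=[k_1,k_2]$ nonempty. Write $j\sim i$ if the limits $\beta_j=\lim\eta_j/\eta_i$ and $\sigma_j=\lim\delta_j/\delta_i$ are both positive and finite. In that case
\begin{equation}\label{Eequiv}
c_{jk}=c_{ik}\beta_j\sigma_j^k\qquad\text{for all }k.
\end{equation}
Suppose that $k_1<k<k_2$ and $k\in J_j$. The ratio $\eta_j\delta_j^l/(\eta_i\delta_i^l)$ has a positive finite limit for $l=k$, and it is bounded for $l=k\pm1$. This forces $j\sim i$.

Let $\widetilde M_k$ be the moments of the configuration with weights $\beta_jb_j'$ and nonzero points $\sigma_j\cdot\theta_j'$, for $j\sim i$. We have shown that $F_k^c(x)=c_{ik}\widetilde M_k$ for $k_1<k<k_2$. So $\widetilde M_k=0$ in this range.

\begin{enumerate}[\upshape(a)]
\item Suppose that $\sum_kp_k\,dF_k^c=0$ at $x$. Taking the derivatives in $b_j'$ and $\theta_j'$, we see that $\sum_kp_kc_{jk}H_k$ and its gradient vanish at $\theta_j'$. By \eqref{Eequiv}, the polynomial $P=\sum_{k\in J_i}p_kc_{ik}H_k$ and its gradient vanish at $\sigma_j\cdot\theta_j'$ for every $j\sim i$. Proposition~\ref{Pedge} gives $p_k=0$ for $k\in J_i$. Since the $J_i$ cover, every $p_k$ is zero.
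\item Any $2q+1$ consecutive integers contain $2q$ consecutive integers beginning with an even one. So Corollary~\ref{Cwindow} gives $k_2-k_1-1\leq2q$. Each of the $q$ intervals $J_i$ therefore has at most $2q+2$ elements.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{Cbox}
Let $q\leq K$.
\begin{enumerate}[\upshape(a)]
\item Uniformly over all scales,
\[ \vol\{x\in X:|M_k|\leq\eps\text{ for }1\leq k\leq L\}\lesssim\prod_{k=1}^L\min(1,\eps/B_k). \]
\item Every configuration of $q$ points with $b_i\leq1$ and $|\theta_i|\leq1$ satisfies
\[ \sum_ib_i|\theta_i|^L\lesssim\max_{1\leq k\leq L}|M_k|. \]
\end{enumerate}
\end{corollary}

\begin{proof}\hfill
\begin{enumerate}[\upshape(a)]
\item Fix $R\leq L$. By Lemma~\ref{Llimit}(a), near each common zero $(c,x)\in\mathcal C_R\times X$, the functions $F_1^c,\ldots,F_R^c$ extend to a system of coordinates in $x$ whose Jacobian is bounded below, uniformly in $c$. By compactness, there is $t_0>0$ such that finitely many of these neighbourhoods cover the set where all $|F_k^c|\leq t_0$. Thus, if $t_1,\ldots,t_R\leq t_0$, the set where $|F_k^c|\leq t_k$ for all $k\leq R$ has volume $\lesssim t_1\cdots t_R$. We may use the same $t_0$ for all $R\leq L$.

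The sequence $t_k=\eps/B_k$ is nondecreasing. Apply the estimate to the largest $R\leq L$ with $t_R\leq t_0$. If there is no such $R$, the claim is trivial.
\item Discard the points with $\theta_i=0$, and take $\eta_i=b_i$ and $\delta_i=|\theta_i|$. Since $L>q(2q+2)$, Lemma~\ref{Llimit}(b) and compactness give $\max_{k\leq L}|F_k^c(x)|\gtrsim1$. So $|M_k|\gtrsim B_k\geq B_L$ for some $1\leq k\leq L$.\qedhere
\end{enumerate}
\end{proof}

\section{Reduction to one true component}\label{Sreduce}
The purpose of this section is to bound $\KL$ from both sides by moments taken around the individual points $\theta_j^0$.

\begin{defn}
Given a parameter $(a,\theta)$, assign each index $i$ to the nearest $\theta_j^0$, breaking ties by the least $j$. The set $C_j$ of indices assigned to $\theta_j^0$ is the $j$th \emph{cluster}. Put
\[ M_k^{(j)}=\sum_{i\in C_j}a_iH_k(\theta_i-\theta_j^0),\qquad
\D=\sum_j\Bigl(|M_0^{(j)}-a_j^0|+\max_{1\leq k\leq L}|M_k^{(j)}|\Bigr). \]
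\end{defn}

\begin{prop}\label{Plowerkl}
There is an integer $L'$ such that the vector $\Delta(p)=\bigl(\int x^k(p-p_0)\bigr)_{1\leq k\leq L'}$ satisfies
\[ \D\lesssim\|\Delta(p)\|\lesssim\|\sqrt p-\sqrt{p_0}\|_{L^2}\leq\sqrt{\KL}. \]
The middle inequality also holds when $p$ is an average of densities in the model.
\end{prop}

\begin{proof}
The last inequality is the standard comparison of the Hellinger distance with $\KL$. The middle one follows from $p-p_0=(\sqrt p-\sqrt{p_0})(\sqrt p+\sqrt{p_0})$ and Cauchy--Schwarz, because the moments of order at most $2L'$ are bounded.

Suppose that the first inequality fails for every $L'$. Then there is a sequence of parameters with $\D>0$ along which
\begin{equation}\label{Esmall}
\sum_ia_iP(\theta_i)-\sum_ja_j^0P(\theta_j^0)=o(\D)
\end{equation}
for every heat polynomial $P$. We may assume that each $\theta_i$ has a limit $z_i$. Call $i$ \emph{stray} if $z_i$ is none of the $\theta_j^0$. Define $\D'$ like $\D$, but remove the stray indices from the clusters and add the sum of their weights. Then $\D\lesssim\D'$. Moreover
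\begin{equation}\label{Eremainder}
\sum_ia_i|\theta_i-z_i|^{L+1}=o(\D').
\end{equation}
For stray indices this holds because $a_i\leq\D'$. For the others it follows from Corollary~\ref{Cbox}(b).

The functions $s^ke^{\mu s+vs^2/2}$, for distinct triples $(k,\mu,v)$, are linearly independent. By the generating function, so are the functionals $P\mapsto\partial_\mu^kP(\mu,v)$ on heat polynomials. We may therefore prescribe the terms with $k\leq L$ in \eqref{Etaylor} at all the points $z_i$ and $\theta_j^0$. Prescribe $H_k$ at one of these points and $0$ at the others. Then \eqref{Esmall} and \eqref{Eremainder} show that each moment term of $\D'$ is $o(\D')$. With $k=0$, they show the same for each difference of masses, and for the total stray weight at each limit point. Hence $\D'=o(\D')$, which is absurd.
\end{proof}

\begin{lemma}\label{Lupperkl}
Fix $R\geq1$. Suppose that each cluster $C_j$ has mass at least $a_j^0/2$ and lies in a sufficiently small fixed neighbourhood of $\theta_j^0$. Then
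\[ \sqrt{\KL}\lesssim\sum_j\Bigl(|M_0^{(j)}-a_j^0|+\max_{1\leq k\leq R}|M_k^{(j)}|+\sum_{i\in C_j}a_i|\theta_i-\theta_j^0|^{R+1}\Bigr). \]
\end{lemma}

\begin{proof}
Let $\tilde g_j$ be the normal density with the same mean as $g_{\theta_j^0}$ and $3/4$ of its variance. The hypotheses give $p\gtrsim\tilde g_j$. Let $\|\cdot\|_j$ be the norm of $L^2(dx/\tilde g_j)$. Since $\KL\leq\int(p-p_0)^2/p$, we obtain
\[ \sqrt{\KL}\lesssim\sum_j\Bigl\|\sum_{i\in C_j}a_ig_{\theta_i}-a_j^0g_{\theta_j^0}\Bigr\|_j. \]
The map $\theta\mapsto g_{\theta_j^0+\theta}$ into this Hilbert space is smooth near $0$, because the variances involved are less than twice that of $\tilde g_j$. Taylor's theorem and the heat equation $\partial_vg=\frac12\partial_\mu^2g$ give
\[ \Bigl\|g_{\theta_j^0+\theta}-\sum_{k\leq R}\frac{H_k(\theta)}{k!}\,\partial_\mu^kg_{\theta_j^0}\Bigr\|_j\lesssim|\theta|^{R+1}. \]
Substituting this into the previous inequality proves the lemma.
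\end{proof}

\section{The upper bound on the volume}\label{Supper}
In this section we estimate the contribution of one cluster with $h$ extra components, where $0\leq h<K$ is allowed to vary. The estimate reduces to the minimization of a piecewise linear function, which we carry out first.

\subsection{The optimal scales}
Let $h\geq1$. Let $\ell\geq3$ be the largest integer with $3+4+\cdots+\ell\leq3h$. Equality holds exactly when $\tau(h)=1$. Comparing consecutive values of $m$ shows that the minimum defining $\rho(h)$ is attained at $m=\ell+1$. Put
\[ f(h)=\min\{\alpha h,\rho(h)\},\qquad r(h)=\mm-1, \]
with $\mm$ given by the formula in Theorem~\ref{Tmain}. Put $f(0)=r(0)=0$.

\begin{defn}
For nonnegative $\gamma,w$ and $\gamma_i,w_i$ ($1\leq i\leq h$), let
\begin{align*}
G(\gamma,w)&=h(\alpha\gamma+3w)+\sum_{k=3}^L(1-\gamma-kw)_+,\\
\Gamma\bigl((\gamma_i,w_i)_i\bigr)&=\sum_i(\alpha\gamma_i+3w_i)+\sum_{k=3}^L\max_i(1-\gamma_i-kw_i)_+.
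\end{align*}
Let $\Pi\subset\R^2$ be the set of minimizers of $G$.
\end{defn}

\begin{lemma}\label{Llp}\hfill
\begin{enumerate}[\upshape(a)]
\item The minimum of $G$ is $f(h)$. The set $\Pi$ is a polytope of dimension $r(h)$, and $\gamma+(\ell+1)w\geq1$ on $\Pi$. If $\alpha h<\rho(h)$, then $\Pi=\{(1,0)\}$. If $\alpha h>\rho(h)$, then $\gamma=0$ on $\Pi$.
\item The minimum of $\Gamma$ is $f(h)$. It is attained exactly when all $(\gamma_i,w_i)$ are the same point of $\Pi$.
\item The ratio $\rho(h)/h$ is strictly decreasing for $h\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape(a)]
\item The function $G(0,\cdot)$ is convex. For $3\leq j\leq L$, it has slope $3h-(3+\cdots+j)$ on $[1/(j+1),1/j]$, and it has slope $3h$ beyond $1/3$. Its set of minimizers $I$ is therefore $\{1/(\ell+1)\}$ if $\tau(h)=0$, and $[1/(\ell+1),1/\ell]$ if $\tau(h)=1$. Its value at $1/(\ell+1)$ is $\rho(h)$. For $\gamma<1$,
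\[ G(\gamma,w)=\gamma\,\alpha h+(1-\gamma)\,G\Bigl(0,\frac{w}{1-\gamma}\Bigr). \]
For $\gamma\geq1$ we have $G\geq\alpha h$, with equality only at $(1,0)$. So $\Pi$ is $\{(1,0)\}$, or $\{0\}\times I$, or the convex hull of these two sets, according as $\alpha h$ is less than, greater than or equal to $\rho(h)$.
\item A maximum is at least an average, so $\Gamma\geq\frac1h\sum_iG(\gamma_i,w_i)\geq f(h)$. Equality holds if and only if each $(\gamma_i,w_i)$ lies in $\Pi$ and $(1-\gamma_i-kw_i)_+$ is independent of $i$ for every $k$. This settles $h=1$. If $h\geq2$, then $I\subset(0,1/4]$, so $1-\gamma-4w\geq0$ on $\Pi$. The values at $k=3$ and $k=4$ then determine $(\gamma_i,w_i)$.
\item Since $\ell+1\geq4$, we have $\rho(h)/h=\min_{m\geq4}\bigl(\frac3m+\frac{(m-2)(m-3)}{2mh}\bigr)$. Each term is strictly decreasing in $h$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Summing over scales}
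\begin{defn}
Consider configurations $(b_i,\theta_i)_{0\leq i\leq h}$ with $b_0\in[1/2,1]$, all $b_i\leq1$ and all $|\theta_i|\leq1$. Let $W_h(\eps)$ be the measure, for $\prod_ib_i^{\alpha-1}\,db_i\,d\theta_i$, of the set where $|M_k|\leq\eps$ for $1\leq k\leq L$.
\end{defn}

\begin{prop}\label{Pupper}
For $0\leq h<K$, we have $W_h(\eps)\lesssim\eps^{2+f(h)}\log(1/\eps)^{r(h)}$.
\end{prop}

\begin{proof}
Up to a null set, the configurations are covered by the boxes of Definition~\ref{Dscale} whose scales are powers of $1/2$, with $\eta_0=1$. Let $B_k'=\max_{1\leq i\leq h}\eta_i\delta_i^k$. If $h=0$, put $B_k'=0$ and read $\eps/0$ as $\infty$.

Write $\theta_0=(\mu_0,v_0)$. The conditions on $M_1$ and $M_2$ give
\[ |\mu_0|\lesssim\eps+B_1',\qquad|v_0|\lesssim\eps+B_2'+\mu_0^2. \]
Since $(B_1')^2\leq B_2'$, only boxes with $\delta_0^2\lesssim\eps+B_2'$ contribute. We have $B_1\geq\delta_0$ and $B_k\geq B_k'$. By Corollary~\ref{Cbox}(a), one box contributes at most a constant times
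\[ \delta_0^3\cdot\frac{\eps}{\delta_0}\cdot\min(1,\eps/B_2')\cdot\prod_{i=1}^h\eta_i^\alpha\delta_i^3\cdot\prod_{k=3}^L\min(1,\eps/B_k'). \]
The sum over $\delta_0$ of the product of the first three factors is $\lesssim\eps(\eps+B_2')\min(1,\eps/B_2')\lesssim\eps^2$. This proves the case $h=0$. For $h\geq1$, write $\eps=2^{-T}$, $\eta_i=2^{-\gamma_i}$, $\delta_i=2^{-w_i}$ and $y=(\gamma_i,w_i)_{1\leq i\leq h}$. We obtain
\begin{equation}\label{Esum}
W_h(\eps)\lesssim\eps^2\sum_{y\in\Z_{\geq0}^{2h}}2^{-T\,\Gamma(y/T)}.
\end{equation}

Regard $\Pi$ as a subset of $\R^{2h}$, embedded diagonally. A convex piecewise linear function on a polyhedron grows at least linearly with the distance from its set of minimizers. So Lemma~\ref{Llp} gives $c>0$ with
\begin{equation}\label{Egap}
T\,\Gamma(y/T)\geq Tf(h)+c\dist(y,T\Pi).
\end{equation}
The number of lattice points within distance $t$ of $T\Pi$ is $\lesssim T^{r(h)}(1+t)^{2h}$. Hence the sum in \eqref{Esum} is $\lesssim\eps^{f(h)}T^{r(h)}$.
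\end{proof}

\section{The lower bound on the volume}\label{Slower}
We return to $h=K-K_0$, and show that every optimal scale is realized by a set of mixtures of the expected measure.

\begin{lemma}\label{Lbase}
There is a configuration $x^*$ of $h$ nonzero points at which $M_3,\ldots,M_\ell$ vanish and have linearly independent differentials.
\end{lemma}

\begin{proof}
If $h=1$, then $\ell=3$, and we take the point $(0,-1)$ with weight $1$. If $h\geq2$, let $x_i$ and $b_i>0$ be the nodes and weights of the $h$-point Gauss quadrature for the standard normal distribution, and take $\theta_i=(x_i,-1)$. The quadrature is exact in degree at most $2h-1$, so $M_k=0$ for $1\leq k\leq2h-1$. We have $\ell\leq2h-1$, since $\ell=3$ when $h=2$ and $\ell\leq h+2$ in general.

A relation $\sum_{k=3}^\ell p_k\,dM_k=0$ says that $\sum p_kH_k$ and its gradient vanish at every $\theta_i$. By Proposition~\ref{Pedge}, the relation is trivial.
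\end{proof}

\begin{prop}\label{Plower}
We have $\V(\eps)\gtrsim\eps^{3K_0-1+f(h)}\log(1/\eps)^{r(h)}$.
\end{prop}

\begin{proof}
Let $\eps=2^{-T}$, and fix a large constant $c$. For $(\gamma,w)\in\Pi$, put $\eta=2^{-T\gamma-c}$ and $\delta=2^{-Tw-c}$. By Lemma~\ref{Llp}(a), $\eta\delta^{\ell+1}\leq\eps$. Let $x=(b_i',\theta_i')_{1\leq i\leq h}$ range over a small fixed neighbourhood of $x^*$. Consider configurations with
\[ b_0=1,\qquad b_i=\eta b_i',\qquad\theta_i=\delta\cdot\theta_i'\qquad(1\leq i\leq h). \]
The equations $M_1=M_2=0$ have a unique solution $\theta_0=(\bar\mu,\bar v)$, namely
\[ \bar\mu=-\eta\delta\sum_ib_i'H_1(\theta_i'),\qquad\bar v=-\bar\mu^2-\eta\delta^2\sum_ib_i'H_2(\theta_i'). \]
It has the form $\delta\cdot\xi(\eta,x)$, where both coordinates of $\xi$ are polynomials divisible by $\eta$. For $k\geq3$, the polynomial $H_k$ has no constant or linear term. So at this $\theta_0$,
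\[ \frac{M_k}{\eta\delta^k}=\sum_{i=1}^hb_i'H_k(\theta_i')+\eta\,Q_k(\eta,x) \]
for some polynomial $Q_k$. Since $\eta\leq2^{-c}$, Lemma~\ref{Lbase} and the implicit function theorem show that the set of $x$ with $|M_k|\leq\eps$ for $3\leq k\leq\ell$ has volume
\[ \gtrsim\prod_{k=3}^\ell\min\bigl(1,\eps/(\eta\delta^k)\bigr). \]

For each such $x$, let $\theta_0$ range over the Euclidean disc of radius $\eps$ about $(\bar\mu,\bar v)$. Then $M_1,\ldots,M_\ell$ are $O(\eps)$. Also $|\theta_0|^2\lesssim\eta\delta^2+\eps$, and therefore
\[ \sum_{i=0}^hb_i|\theta_i|^{\ell+1}\lesssim\eta\delta^{\ell+1}+\eps\lesssim\eps. \]
For the measure $d\theta_0\prod_{i\geq1}b_i^{\alpha-1}db_i\,d\theta_i$, these configurations have measure
\[ \gtrsim\eps^2\eta^{\alpha h}\delta^{3h}\prod_{k=3}^\ell\min\bigl(1,\eps/(\eta\delta^k)\bigr)\gtrsim\eps^{2+G(\gamma,w)}=\eps^{2+f(h)}. \]
They satisfy $b_1\asymp\eta$ and $|\theta_1|\asymp\delta$. So points of $T\Pi$ that are a large constant apart give disjoint sets, and we can choose $\gtrsim T^{r(h)}$ such points.

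Translate each of these configurations to $\theta_1^0$, and use it, with proportional weights, as the first cluster. For $j\geq2$, take a single component whose weight, mean and variance are within $\eps$ of the true ones. This contributes a factor $\eps^{3(K_0-1)}$, and it determines the mass of the first cluster. By Lemma~\ref{Lupperkl} with $R=\ell$, all these mixtures have $\KL\lesssim\eps^2$. Replacing $\eps$ by a small multiple of itself finishes the proof.
\end{proof}

\section{Mixtures in higher dimensions}\label{Smulti}
In this section only, $\theta=(\mu,v)$ with $\mu\in\R^d$ and $v$ a symmetric $d\times d$ matrix. We prove Theorem~\ref{Tmulti}.

\subsection{Setup}
Let $D=d+d(d+1)/2$. The map $\theta\mapsto\delta\cdot\theta$ has Jacobian $\delta^{d(d+2)}$. Define $H_\beta$, for multi-indices $\beta$, by
\[ \exp(\mu^{\mathsf T}s+s^{\mathsf T}vs/2)=\sum_\beta H_\beta(\theta)\,s^\beta/\beta!. \]
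On the span of the $H_\beta$, the derivative in a direction $(\dot\mu,\dot v)$ acts as $\dot\mu^{\mathsf T}\partial_\mu+\frac12\partial_\mu^{\mathsf T}\dot v\,\partial_\mu$. Lemma~\ref{Lupperkl} and the last two inequalities of Proposition~\ref{Plowerkl} hold with multi-indices, with the same proofs.

Fix an integer $m>(d+1)(d+2)\max(1,1/\alpha)$, and put
\[ \Phi=(H_\beta)_{|\beta|\leq m},\qquad N=\binom{m+d}{d},\qquad S=\sum_{|\beta|\leq m}|\beta|=\frac{Nmd}{d+1},\qquad\kappa=\frac{d(d+2)}{S}. \]
Then $N\leq S/(d+2)$ and $N\kappa<\alpha$.

\subsection{A Wronskian estimate}
\begin{lemma}\label{Lsemistable}
Let $U_1,\ldots,U_r$ be irreducible unitary representations of a compact group. Let $\psi\colon U_1\otimes\cdots\otimes U_r\to W$ be an equivariant surjection, and fix bases. For all $A_i\in\mathrm{GL}(U_i)$, some maximal minor of $\psi\circ(A_1\otimes\cdots\otimes A_r)$ has absolute value
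\[ \gtrsim\prod_i|\det A_i|^{\dim W/\dim U_i}. \]
\end{lemma}

\begin{proof}
Changing the constant, we may assume that the bases are orthonormal and that $\psi$ is the orthogonal projection onto an invariant subspace $W$. Let $\Lambda=\bigotimes A_iA_i^*$. By Cauchy--Binet, the sum of the squared absolute values of the minors is $\det(\psi\Lambda|_W)$. Let $(e_l)$ be an orthonormal eigenbasis of $\psi\Lambda|_W$. Jensen's inequality gives
\[ \log\det(\psi\Lambda|_W)=\sum_l\log\langle\Lambda e_l,e_l\rangle\geq\sum_l\langle(\log\Lambda)e_l,e_l\rangle=\Tr(\psi\log\Lambda). \]
The functional $Y\mapsto\Tr(\psi\circ(1\otimes\cdots\otimes Y\otimes\cdots\otimes1))$ on $\mathrm{End}(U_i)$ is invariant under conjugation by the group. By Schur's lemma it equals $(\dim W/\dim U_i)\Tr Y$. Apply this to $Y=\log(A_iA_i^*)$ and sum over $i$.
\end{proof}

We use the Yomdin--Gromov lemma in the cellular form of Binyamini and Novikov \cite{BN}. It says that a semialgebraic subset of the unit cube, of bounded complexity, is the union of the images of boundedly many maps with the following properties. Each map is defined on a product of unit intervals and points, and has $C^m$ norm at most $1$. Its $i$th coordinate depends only on the first $i$ variables, and is strictly increasing in the $i$th.

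\begin{prop}\label{Pwronskian}
For all $A\in\mathrm{GL}_N(\R)$, we have
\[ \vol\{\theta\in\Theta:\|A\Phi(\theta)\|_\infty\leq1\}\lesssim|\det A|^{-\kappa}. \]
\end{prop}

\begin{proof}
Enlarge $\Theta$ to a cube, and call the set in question $\Omega$. We may assume that $\vol\Omega>0$. Let $P_1,\ldots,P_N$ be the entries of $A\Phi$. Apply the Yomdin--Gromov lemma to the graph of $(P_i)$ over $\Omega$, with the coordinates in the order $v,\mu,P$. Up to a null set, $\Omega$ is then covered by boundedly many charts
\[ \varphi(u,u')=(\mu(u,u'),v(u)),\qquad u\in(0,1)^{D-d},\ u'\in(0,1)^d, \]
such that the derivatives of the $P_i\circ\varphi$ of order at most $m$ are bounded. Fix a chart and a point where $|\det d\varphi|\gtrsim\vol\Omega$. At that point put
\[ x=|\det(\partial v/\partial u)|^{1/(d(d+1))},\qquad y=|\det(\partial\mu/\partial u')|^{1/d}. \]
Then $\vol\Omega\lesssim(x^{d+1}y)^d$.

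Take a derivative of $P\circ\varphi$ at this point, of order $j$ in $u$ and $j'$ in $u'$, where $P$ is in the span of the $H_\beta$. By the chain rule it is the value of $Q(\partial_\mu)P$, for a polynomial $Q$ of degree at most $2j+j'$ that does not depend on $P$. Since $v$ is independent of $u'$, the terms involving higher derivatives of $\varphi$ have smaller degree. So the part of $Q$ of degree $2j+j'$ is a product of $j$ quadratic forms given by columns of $\partial v/\partial u$ and $j'$ linear forms given by columns of $\partial\mu/\partial u'$.

For each $0\leq k\leq m$, choose a decomposition $k=2j_k+j_k'$, and let $n_k$ be the dimension of the space of forms of degree $k$. Complex linear forms and complex quadratic forms are irreducible representations of the unitary group $\mathrm U(d)$. Apply Lemma~\ref{Lsemistable} to multiplication of forms. It gives $n_k$ derivatives whose parts of degree $k$ have determinant $\gtrsim(x^{2j_k}y^{j_k'})^{n_k}$ in absolute value.

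Apply all $N$ chosen derivatives to $P_1\circ\varphi,\ldots,P_N\circ\varphi$. The resulting matrix has bounded entries. It is the product of a block triangular matrix, with the diagonal blocks just described, and the matrix $(\partial_\mu^\beta P_i)$. The latter has determinant $\pm\det A\cdot\prod\beta!$. Hence
\[ \prod_{k\leq m}(x^{2j_k}y^{j_k'})^{n_k}\lesssim|\det A|^{-1}. \]
If $y\geq x$, take $j_k=0$, so that the left side is $y^S$. If $y<x$, take $j_k=\lfloor k/2\rfloor$, so that the left side is $x^{S-N'}y^{N'}$ with $N'\leq N\leq S/(d+2)$. In both cases it is at least $(x^{d+1}y)^{S/(d+2)}$, which is $\gtrsim(\vol\Omega)^{1/\kappa}$.
\end{proof}

\subsection{Bounds on the learning coefficient}
\begin{prop}\label{Pmulti}\hfill
\begin{enumerate}[\upshape(a)]
\item If $K\geq N+1/\kappa$, then $2\lambda\geq N-1$.
\item If $h+1\geq2N$, then $2\lambda\leq(D+1)(K_0-1)+N-1+\dfrac{d(d+2)(h+1)-S}{m+1}$.
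\end{enumerate}
\end{prop}

\begin{proof}\hfill
\begin{enumerate}[\upshape(a)]
\item Let $\nu$ be the measure $b^{\alpha-1}db\,d\theta$ on $(0,1]\times\Theta$. For a parallelepiped $Q\subset\R^N$ centred at $0$, Proposition~\ref{Pwronskian} and $N\kappa<\alpha$ give
\begin{equation}\label{Eoberlin}
\nu\{b\Phi(\theta)\in Q\}\lesssim\int_0^1b^{\alpha-1}(b^{-N}\vol Q)^\kappa\,db\lesssim(\vol Q)^\kappa.
\end{equation}
We claim that the set where $\sum_{i\leq K}b_i\Phi(\theta_i)$ lies in a given ball of radius $\eps$ has $\nu^K$-measure $\lesssim\eps^N$.

By symmetry, we may assume that the first $N$ of the vectors $b_i\Phi(\theta_i)$ have the largest determinant in absolute value. The function $J=|\det(\Phi(\theta_1),\ldots,\Phi(\theta_N))|$ is bounded, and it is positive almost everywhere. Fix $\theta_1,\ldots,\theta_N$, and restrict $b_i$ to a dyadic interval $(\eta_i/2,\eta_i]$ for each $i\leq N$. By Cramer's rule, the other $K-N$ vectors lie in
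\[ \Bigl\{\sum_{i\leq N}t_i\eta_i\Phi(\theta_i):|t_i|\leq1\Bigr\}. \]
By \eqref{Eoberlin}, this condition has measure $\lesssim(J\prod\eta_i)^{\kappa(K-N)}\lesssim J\prod\eta_i$. Once these vectors are fixed, the admissible $(b_1,\ldots,b_N)$ have measure $\lesssim\eps^NJ^{-1}\prod\eta_i^{\alpha-1}$. The product of the two bounds is $\eps^N\prod\eta_i^\alpha$. Summing over the $\eta_i$ and integrating over $\theta_1,\ldots,\theta_N$ proves the claim.

If $\KL\leq\eps^2$, then $\sum a_i\Phi(\theta_i)$ is within $O(\eps)$ of the moment vector of $p_0$. Put $b=ta$ with $t\in[1/2,1]$. Then $\sum b_i\Phi(\theta_i)$ is within $O(\eps)$ of a fixed segment, so it lies in one of $O(1/\eps)$ balls of radius $\eps$. Hence $\V(\eps)\lesssim\eps^{N-1}$.

\item Let $\Psi(x)=(H_\beta(x,-I))_{1\leq|\beta|\leq m}$. Its entries are Hermite polynomials, which have mean zero under the standard normal distribution. No nonzero combination of them is nonnegative, so $0$ is interior to the convex hull of $\Psi(\R^d)$. By Steinitz's theorem, $0$ is interior to the convex hull of at most $2(N-1)$ of these vectors. After adding further points, we obtain $x_0,\ldots,x_h$ and positive weights $b_i$ of sum $1$ with $\sum b_i\Psi(x_i)=0$. Moreover, the moments of orders $1$ to $m$ form a submersion at the configuration $(b_i,(x_i,-I))$, already as functions of the weights.

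Dilate a neighbourhood of this configuration by $\delta=\eps^{1/(m+1)}$. The part where all these moments are at most $\eps$ in absolute value has measure
\[ \gtrsim\delta^{d(d+2)(h+1)}\prod_{1\leq|\beta|\leq m}\eps\,\delta^{-|\beta|}=\eps^{N-1}\delta^{d(d+2)(h+1)-S}. \]
Use it as the first cluster. Place one component within $\eps$ of each other true component, which contributes $\eps^{(D+1)(K_0-1)}$. By Lemma~\ref{Lupperkl} with $R=m$, these mixtures have $\KL\lesssim\eps^2$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmulti}]
We have $N=m^d/d!+O(m^{d-1})$ and $1/\kappa=m^{d+1}/(d+2)!+O(m^d)$. For large $h$, choose the largest $m$ with $N+1/\kappa\leq K$. Then
\[ m=((d+2)!\,h)^{1/(d+1)}+O(1),\qquad d(d+2)(h+1)-S=O(m^d),\qquad h+1\geq2N. \]
Proposition~\ref{Pmulti} gives $2\lambda=N+O(m^{d-1})$, as required.
\end{proof}

\section{Proof of the formula}\label{Sfinal}
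We return to $d=1$, and combine the results of Sections~\ref{Sreduce}--\ref{Slower}.

\subsection{Distributing the extra components among the clusters}
\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Propositions~\ref{Plowerkl} and~\ref{Plower}, it suffices to prove that
\begin{equation}\label{EU}
\pi\{\D\leq\eps\}\lesssim\eps^{3K_0-1+f(h)}\log(1/\eps)^{r(h)}.
\end{equation}
If $\D\leq\eps$, then the largest weight in each cluster is $\gtrsim1$. Call its component the \emph{leader} of the cluster. Fix the partition into clusters and the leaders, and let $C_j$ have $h_j+1$ elements.

As coordinates on the simplex, use $K_0-1$ of the cluster masses and the ratios of the other weights to those of their leaders. The Jacobian is $\asymp1$, and each mass is confined to an interval of length $2\eps$. In each cluster, multiply the ratios by an auxiliary variable $b_0\in[1/2,1]$. This gives a configuration with $M_1,\ldots,M_L=O(\eps)$. Therefore
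\begin{equation}\label{Eproduct}
\pi\{\D\leq\eps\}\lesssim\eps^{K_0-1}\sum_{h_1+\cdots+h_{K_0}=h}\ \prod_jW_{h_j}(C\eps)
\end{equation}
for some constant $C$.

By Proposition~\ref{Pupper}, a term in which some $h_j$ equals $h$ satisfies the bound \eqref{EU}. Consider a term with all $h_j<h$, and use Lemma~\ref{Llp}(c). If $\alpha h\leq\rho(h)$, then $\alpha h_j<\rho(h_j)$ whenever $h_j>0$. So $\sum f(h_j)=f(h)$ and all $r(h_j)$ vanish. If $\alpha h>\rho(h)$, then $f(h_j)/h_j>\rho(h)/h$ whenever $h_j>0$. So $\sum f(h_j)>f(h)$, and the term is of smaller order. This proves \eqref{EU}.
\end{proof}

\subsection{The marginal likelihood and the posterior}
\begin{proof}[Proof of Corollary~\ref{Cevidence}]
Let $V_n=\V(n^{-1/2})$ and $Y_n=\log(Z_n/V_n)$. By Theorem~\ref{Tmain}, we must show that $\E|Y_n|=O(1)$. Restrict the integral defining $Z_n$ to $\{\KL\leq1/n\}$ and apply Jensen's inequality. This gives $\E Y_n\geq-1$. So it suffices to prove that $\E e^{Y_n/2}=O(1)$.

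For a set $A$ of parameters, let $Z_n(A)$ be the integral defining $Z_n$, restricted to $A$. For $z\in\Z^{L'}$, let $A_z$ be the set where $\sqrt n\,\Delta(p)\in z+[0,1)^{L'}$. Let $A\subset A_z$ have positive measure. Then
\[ Z_i(A)/Z_{i-1}(A)=\bar p_i(X_i)/p_0(X_i), \]
where $\bar p_i$ is an average of densities from $A$, determined by $X_1,\ldots,X_{i-1}$. Since cubes are convex, $\sqrt n\,\Delta(\bar p_i)\in z+[0,1)^{L'}$. Proposition~\ref{Plowerkl} then gives $c>0$ with
\[ \int\sqrt{\bar p_i\,p_0}\leq1-c\,(\|z\|_\infty-1)_+^2/n. \]
Taking conditional expectations $n$ times, we obtain
\begin{equation}\label{Ewalker}
\E\sqrt{Z_n(A)}\leq\sqrt{\pi(A)}\,\exp\bigl(-c(\|z\|_\infty-1)_+^2\bigr).
\end{equation}
By Proposition~\ref{Plowerkl} and \eqref{EU}, $\pi(A_z)\lesssim(1+\|z\|_\infty)^{2\lambda}V_n$. Summing \eqref{Ewalker} over the sets $A=A_z$ gives $\E\sqrt{Z_n}\lesssim\sqrt{V_n}$.
\end{proof}

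\begin{proof}[Proof of Corollary~\ref{Cposterior}]
Let $E_n$ be the complement of the event in question. We first show that $\pi(E_n\cap A_z)=o(V_n)$ for each fixed $z$. Apply \eqref{Eproduct} and \eqref{Esum} with $\eps=2^{-T}\asymp n^{-1/2}$, keeping only the boxes that meet $E_n$.

In case (a), some component that is not a leader has weight $\gtrsim\omega_n/\sqrt n$. For this component $T-\gamma_i\to\infty$, whereas $\Pi=\{(1,0)\}$ for every cluster with extra components. In case (b), the terms of \eqref{Eproduct} with all $h_j<h$ are $o(V_n)$. In the remaining terms some $\gamma_i$ tends to infinity, whereas $\gamma=0$ on $\Pi$. So in both cases one of the sums \eqref{Esum} is restricted to points whose distance from $T\Pi$ tends to infinity. By \eqref{Egap}, this gains a factor $o(1)$.

Now sum \eqref{Ewalker} over the sets $E_n\cap A_z$. Dominated convergence gives $\E\sqrt{Z_n(E_n)}=o(\sqrt{V_n})$. By Corollary~\ref{Cevidence}, $V_n/Z_n$ is bounded in probability. Hence the posterior probability $Z_n(E_n)/Z_n$ tends to $0$ in probability.
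\end{proof}

\end{document}
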